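\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}

\newcommand{\heading}[1]{\vspace{1ex}\par\noindent{\bf #1}}
\newcommand{\proofend}{\hfill$\Box$\par\smallskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\twr}{twr}
\DeclareMathOperator{\OT}{OT}

\title{Short proofs of lower bounds on geometric Ramsey functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eli\'a\v{s}, Matou\v{s}ek, Rold\'an-Pensado, and Safernov\'a constructed a
$k$-ary semialgebraic predicate on $\R^{k-3}$ whose Ramsey function is at
least a tower of height $k-1$. We give a short and self-contained proof of
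their theorem. It needs neither the Erd\H{o}s--Hajnal stepping-up lemma nor a
separate one-dimensional construction. Instead, one lemma about differences
of lacunary sums is applied $k-2$ times, starting from a row of intervals.

The same lemma yields their lower bound for super-order-type homogeneous
subsequences. We also include a short derivation of the corresponding bound
for order-type homogeneous subsequences, originally due to B\'ar\'any,
Matou\v{s}ek, and P\'or.
\end{abstract}

\section{Introduction}

\heading{Ramsey functions of semialgebraic predicates.}
By Ramsey's theorem, there is a least number $R_k(n)$ such that, however the
$k$-subsets of a set of that size are colored with two colors, some $n$
elements have all their $k$-subsets of one color. We are interested in
colorings that come from geometry.

A $k$-ary predicate $\Phi(x_1,\ldots,x_k)$ on $\R^d$ is \emph{semialgebraic}
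if it can be expressed by finitely many polynomial inequalities in the
coordinates of the $x_i$, joined by Boolean connectives. A point sequence is
\emph{$\Phi$-homogeneous} if $\Phi$ has the same truth value on all of its
$k$-term subsequences. We write $R_\Phi(n)$ for the least length that forces a
sequence in $\R^d$ to have a $\Phi$-homogeneous subsequence with $n$ terms.
Bounds are stated in terms of the towers $\twr_1(x)=x$,
$\twr_{i+1}(x)=2^{\twr_i(x)}$.

\heading{Upper bounds.}
Conlon, Fox, Pach, Sudakov, and Suk \cite{CFPSS}, extending a result of Alon
et al.\ \cite{APPRS} for $k=2$, proved that
$R_\Phi(n)\le\twr_{k-1}(n^{O(1)})$. On the line, Bukh and Matou\v{s}ek
\cite{BM} obtained $R_\Phi(n)\le\twr_3(O(n))$ regardless of the arity. Whether
the height can be bounded in terms of $d$ alone for $d\ge2$ is listed as open
in the recent paper of Adibelli and Tomon \cite{AT}.

\heading{Lower bounds.}
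Conlon et al.\ showed that the height $k-1$ is attained in dimension
$2^{k-4}$ for all $k\ge 4$. Eli\'a\v{s}, Matou\v{s}ek, Rold\'an-Pensado, and
Safernov\'a \cite{EMRS} brought the dimension down to $k-3$. We reprove their
theorem in the following explicit form.

\begin{theorem}\label{t:main}
For every $d\ge1$, some semialgebraic predicate $\Phi$ on $\R^d$ of arity
$k=d+3$ satisfies $R_\Phi(n)\ge\twr_{k-1}(\Omega(n))$. More precisely,
\[
R_\Phi(n)>\twr_{d+2}(m)\qquad\text{for all integers $m\ge1$ and $n\ge 2m+d+6$.}
\]
\end{theorem}

The proof in \cite{EMRS} has three parts: the stepping-up lemma of Erd\H{o}s
and Hajnal, a limit argument realizing the stepped-up coloring by a predicate
that is stable under perturbations, and the doubly exponential example on the
line from \cite{CFPSS}. The first and the third are quoted there without
proof.

\heading{A shorter proof.}
Our argument, given in Section~\ref{s:semi}, uses none of these as an input.
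We assign to each $(d+2)$-tuple of our points a real number lying in one of
$O(m)$ disjoint intervals, so that $(x_1,\ldots,x_{d+2})$ and
$(x_2,\ldots,x_{d+3})$ always land in different intervals. The predicate
compares these two numbers. Along a homogeneous subsequence the numbers are
monotone, and so there are only $O(m)$ of them. Thus no intermediate
two-colorings occur, and no case analysis of local extrema is needed. As a
by-product, the constant in $\Omega(n)$ does not depend on $d$, while in
\cite{EMRS} it is halved with each dimension.

Several of the ideas are borrowed. Lacunary sums and difference quotients are
the geometric tools of \cite{EMRS}, which builds on \cite{CFPSS}. Labeling a
pair of binary vectors by a position where they differ, \emph{together with
the bit in that position}, is the standard way of coloring the shift graphs of
Erd\H{o}s and Hajnal \cite{EH}; it is also known as Cole--Vishkin color
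reduction \cite{CV}. Shift graphs were used for combinatorial Ramsey lower
bounds in \cite{DLR,PRW}, and a closely related labeling argument for monotone
paths appears in \cite{MS}. Ratios of differences occur in the one-dimensional
examples of \cite{BM,CFPSS}, and logarithms were used for stepping up on the
line, with predicates that are not semialgebraic, in \cite{CST}. What we add
is the observation that the extra bit can be carried by the sign of a
difference vector. This lets a single lemma produce every exponential in the
tower.

\heading{Order-type homogeneous subsequences.}
The \emph{sign} of a $(d+1)$-tuple $(x_1,\ldots,x_{d+1})$ in $\R^d$ is the
sign of the determinant with columns $(1,x_1),\ldots,(1,x_{d+1})$. A sequence
is \emph{order-type homogeneous} if all its $(d+1)$-term subsequences have the
same nonzero sign. It is \emph{super-order-type homogeneous} if this is true
of each of its projections $\pi_j$ to the first $j$ coordinates, $1\le j\le d$.
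Let $\OT_d(n)$ and $\OT^*_d(n)$ be the two corresponding Ramsey functions, for
sequences in general position (for $\OT_d^*$, this is required of all the
projections). In Section~\ref{s:ot} we use our lemma to prove the second
theorem of \cite{EMRS}.

\begin{theorem}\label{t:super}
If $d\ge1$ and $n\ge d+1$, then $\OT^*_d(n)>\twr_d(n-d)$.
\end{theorem}

B\'ar\'any, Matou\v{s}ek, and P\'or \cite{BMP} derived the next statement from
it, matching Suk's upper bound $\twr_d(O(n))$ \cite{Suk}. We give a short
proof of this step too.

\begin{corol}\label{c:ot}
For every fixed $d\ge2$, $\OT_d(n)\ge\twr_d(\Omega(n))$.
\end{corol}

\section{Lower bound for semialgebraic predicates}\label{s:semi}

This section contains the whole proof of Theorem~\ref{t:main}.

\heading{Walks and differences.}
A \emph{walk} in a family of pairwise disjoint sets is a finite sequence of
points from these sets in which no two consecutive terms belong to the same
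set. A \emph{packing} is a finite family of pairwise disjoint open unit balls;
on the line, these are intervals of length~$2$. It is \emph{symmetric} if it
consists of $2N$ distinct balls $\pm U_1,\ldots,\pm U_N$. For a point sequence
$x=(x_1,\ldots,x_n)$ we put
\[
\Delta x:=(x_2-x_1,\;x_3-x_2,\;\ldots,\;x_n-x_{n-1}).
\]

\begin{lemma}[Difference lemma]\label{l:diff}
Let $\pm W_1,\ldots,\pm W_N$ be $2N$ pairwise disjoint subsets of $\R^d$.
Suppose that there are points $a_1,\ldots,a_N$ such that each $W_i$ contains
the open ball with center $a_i$ and radius
\[
r_i:=2+\|a_1\|+\cdots+\|a_{i-1}\|.
\]
Then there is a symmetric packing $\V$ of $2^N$ balls in $\R^d$ such that
$\Delta$ maps every walk in $\V$ to a walk in $\{\pm W_1,\ldots,\pm W_N\}$.
\end{lemma}

\begin{proof}
For $\alpha\in\{-1,1\}^N$, let $V_\alpha$ be the open unit ball centered at
$\frac12\sum_j\alpha_ja_j$, so that $V_{-\alpha}=-V_\alpha$. Let
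$x\in V_\alpha$ and $y\in V_\beta$ with $\alpha\ne\beta$, and let $i$ be the
last index with $\alpha_i\ne\beta_i$. Then $\|y-x-\beta_ia_i\|<r_i$, and hence
\[
y-x\in\beta_iW_i=-\alpha_iW_i .
\]
We have $0\notin W_i$, since $W_i\cap(-W_i)=\emptyset$. Thus $x\ne y$, and the
$V_\alpha$ form a packing.

Now consider consecutive terms $x,y,z$ of a walk, with $y\in V_\beta$. By the
displayed formula, $y-x\in\beta_iW_i$ for some $i$ and $z-y\in-\beta_jW_j$ for
some $j$. These two sets are different, whether or not $i=j$.
\end{proof}

\heading{Stepping up.}
We combine $\Delta$ with two odd maps, both applied to sequences term by term:
\begin{align*}
\sigma(u)&:=\frac{(u_2,\ldots,u_{d+1})}{|u_1|}\in\R^d
  &&\text{for $u\in\R^{d+1}$ with $u_1\neq0$},\\
\lambda(u)&:=\sgn(u)\log_{10}|u|
  &&\text{for $u\in\R$ with $|u|>1$}.
\end{align*}
Note that $\lambda$ is strictly increasing on its whole domain.

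\begin{prop}\label{p:step}
Let $\U=\{\pm U_1,\ldots,\pm U_N\}$ be a symmetric packing in $\R^d$.
\begin{enumerate}
\item[\rm(i)] There is a symmetric packing $\V$ of $2^N$ balls in $\R^{d+1}$
such that $\sigma\Delta$ is defined on every walk in $\V$ and maps it to a
walk in $\U$.
\item[\rm(ii)] If $d=1$, there is also a symmetric packing of $2^N$ intervals
in $\R$ with the same property for $\lambda\Delta$.
\end{enumerate}
\end{prop}

\begin{proof}
We choose sets $W_i$ that are mapped into $U_i$ by $\sigma$, respectively by
$\lambda$. Then $-W_i$ is mapped into $-U_i$. Consequently, the sets $\pm W_i$
are pairwise disjoint, and walks in them are mapped to walks in $\U$. So it is
enough to find points $a_i$ as in Lemma~\ref{l:diff}.

(i) Let $W_i:=\{t(1,p):t>0,\ p\in U_i\}$. This open cone contains arbitrarily
large balls, and so $a_1,a_2,\ldots,a_N$ can be chosen one after another.

(ii) We may assume that $U_i=(c_i-1,c_i+1)$ with $0<c_1<\cdots<c_N$. By
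disjointness, $c_1\ge1$ and $c_{i+1}\ge c_i+2$. Let $a_i:=10^{c_i}$ and
$W_i:=(a_i/10,\,10a_i)$. Since $a_1\ge10$ and $a_{i+1}\ge100a_i$, we have
$r_i\le 2+a_i/99<0.9\,a_i$, which gives $(a_i-r_i,a_i+r_i)\subset W_i$.
\end{proof}

\heading{Proof of Theorem~\ref{t:main}.}
We start with any symmetric packing $\U$ of $2(m+2)$ intervals in $\R$, and we
apply part (ii) of the proposition twice and then part (i) $d-1$ times. The
result is a packing $\V$ in $\R^d$ such that
\[
F:=(\lambda\Delta)^2(\sigma\Delta)^{d-1}
\]
maps walks in $\V$ to walks in $\U$. Each step turns $N$ pairs of balls into
$2^{N-1}$ pairs, and $N\ge t+2\ge3$ implies $2^{N-1}\ge2^t+2$. Hence, after
the $d+1$ steps, $|\V|\ge\twr_{d+2}(m)$. Let $P$ be the sequence of the
centers of the balls of $\V$, in any order. Every subsequence of $P$ is a walk
in~$\V$.

For $d+3$ points of $\R^d$, we write
$(u_1,u_2,u_3):=\Delta(\sigma\Delta)^{d-1}(x_1,\ldots,x_{d+3})$, and we let
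$\Phi(x_1,\ldots,x_{d+3})$ be true if the $u_i$ are defined and nonzero and
\begin{equation}\label{e:phi}
h(u_2)^2<h(u_1)\,h(u_3),\qquad\text{where } h(u):=|u|^{\sgn u}.
\end{equation}
This predicate does not depend on $m$. It is evaluated by a bounded number of
arithmetic operations and sign tests. Distinguishing the outcomes of the tests
and clearing denominators shows that it is semialgebraic.

If $(x_1,\ldots,x_{d+3})$ is a walk in $\V$, then $F$ maps it to a pair
$(t_1,t_2)$, where $t_i=\lambda\bigl(\lambda(u_{i+1})-\lambda(u_i)\bigr)$.
Since $\lambda$ is increasing, $t_1<t_2$ is equivalent to
$2\lambda(u_2)<\lambda(u_1)+\lambda(u_3)$. This is exactly \eqref{e:phi},
because $h(u_i)=10^{\lambda(u_i)}$.

Now let $x$ be a $\Phi$-homogeneous subsequence of $P$ of length $n\ge d+3$.
Then $F(x)=(t_1,\ldots,t_{n-d-1})$ is a walk in $\U$, and
$(t_\ell,t_{\ell+1})=F(x_\ell,\ldots,x_{\ell+d+2})$. By homogeneity, the
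inequality $t_\ell<t_{\ell+1}$ holds for all $\ell$ or for none, so this walk
is monotone. A monotone walk visits each interval at most once. Therefore
$n-d-1\le 2(m+2)$, that is, $n<2m+d+6$.
\proofend

\section{Lower bounds for order types}\label{s:ot}

For Theorem~\ref{t:super} it again suffices to look at consecutive terms,
and this makes the determinant identities of \cite{EMRS} unnecessary. For a
sequence $x=(x_1,\ldots,x_n)$ in $\R^d$, $1\le j\le d$, and
$1\le\ell\le n-j$, let
\[
D_{j,\ell}(x):=\det\begin{pmatrix}1&1&\cdots&1\\
\pi_j(x_\ell)&\pi_j(x_{\ell+1})&\cdots&\pi_j(x_{\ell+j})\end{pmatrix}.
\]
We call $x$ \emph{locally homogeneous} if, for each $j$, the numbers
$D_{j,1}(x),\ldots,D_{j,n-j}(x)$ are all positive or all negative. This
property is preserved by reversing $x$.

\begin{prop}\label{p:local}
For all $d,m\ge1$ there is a packing of $\twr_d(m)$ balls in $\R^d$ with no
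locally homogeneous walk of length $m+d$.
\end{prop}

\begin{proof}
For $d=1$, locally homogeneous means strictly monotone, and any packing of $m$
intervals will do. Suppose that $\U=\{U_1,\ldots,U_N\}$ works in $\R^d$. The
open cones $W_i:=\{t(1,p):t>0,\ p\in U_i\}$ and their negatives are pairwise
disjoint and contain arbitrarily large balls. So Lemma~\ref{l:diff} provides a
packing $\V$ of $2^N$ balls in $\R^{d+1}$.

Let $x$ be a locally homogeneous walk in $\V$ of length $m+d+1$. Its first
coordinates are strictly monotone, and after a possible reversal they
increase. Then $\Delta x$ is a walk in $\{W_1,\ldots,W_N\}$. In other words,
$x_{\ell+1}-x_\ell=t_\ell(1,y_\ell)$, where all $t_\ell>0$ and
$y=(y_1,\ldots,y_{m+d})$ is a walk in $\U$. Subtracting from each column the
preceding one, we get
\[
D_{j+1,\ell}(x)=t_\ell t_{\ell+1}\cdots t_{\ell+j}\,D_{j,\ell}(y),
\qquad 1\le j\le d.
\]
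Thus $y$ is locally homogeneous, contrary to the choice of $\U$.
\end{proof}

\heading{Proof of Theorem~\ref{t:super}.}
We use Proposition~\ref{p:local} with $m=n-d$. The balls are open, so we can
pick one point in each of them so that all projections of the resulting
sequence $P$ are in general position. A super-order-type homogeneous
subsequence of $P$ of length $n$ would be a locally homogeneous walk.
\proofend

\heading{From super order type to order type.}
The following lemma is proved in \cite{BMP} with a better constant. We
postpone its proof to the end of the section.

\begin{lemma}\label{l:proj}
Let $d\ge2$ and $M:=R_d(2d)$. Let $x$ be an order-type homogeneous sequence of
length $2Mn$ in $\R^d$ with $\pi_{d-1}(x)$ in general position. Then
$\pi_{d-1}(x)$ has an order-type homogeneous subsequence of length $n$.
\end{lemma}

\heading{Proof of Corollary~\ref{c:ot}.}
Let $P$ be the sequence from the proof of Theorem~\ref{t:super}. Applying the
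lemma in dimensions $d,d-1,\ldots,2$, we obtain a constant $C_d$ such that any
order-type homogeneous subsequence of $P$ of length $C_dn$ would contain a
super-order-type homogeneous one of length $n$. Hence
$\OT_d(C_dn)>\twr_d(n-d)$ for all $n\ge d+1$.
\proofend

\heading{Proof of Lemma~\ref{l:proj}.}
For a set $T$ of $d$ indices, let $s(T)$ be the sign of the tuple
$(\pi_{d-1}(x_i))_{i\in T}$, taken in the increasing order of indices. We first
check the \emph{flip property} of \cite{BMP}: if $S$ is a set of $d-1$ indices
and $a<b<c$ are indices outside $S$, then
\begin{equation}\label{e:flip}
s(S\cup\{b\})\in\bigl\{s(S\cup\{a\}),\ s(S\cup\{c\})\bigr\}.
\end{equation}
For $u,v\in\R^{d+1}$, let $[u,v]$ be the determinant whose columns are the
vectors $(1,x_j)$, $j\in S$, in order, followed by $u$ and $v$. Let
$e:=(0,\ldots,0,1)$, and for $i\notin S$ let
$v_i:=(-1)^{|\{j\in S:\,j>i\}|}(1,x_i)$. Sorting the columns shows that
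$[v_i,e]$ has sign $s(S\cup\{i\})$, and that $[v_i,v_j]$ for $i<j$ has the
common sign of the $(d+1)$-tuples of $x$. Now \eqref{e:flip} follows from the
Pl\"ucker relation
\[
[v_a,v_c]\,[v_b,e]=[v_b,v_c]\,[v_a,e]+[v_a,v_b]\,[v_c,e].
\]

In place of the greedy partition of \cite{BMP}, we finish with Ramsey's
theorem. Among the $M$ indices $2n,4n,\ldots,2Mn$ there are
$a_1<\cdots<a_d<c_1<\cdots<c_d$ such that $s$ has the same value $s_0$ on all
$d$-subsets of these $2d$ indices. At least $n$ indices lie strictly between
$a_d$ and $c_1$; let $T=\{b_1,\ldots,b_d\}$ consist of any $d$ of them. By
\eqref{e:flip}, for $i=1,\ldots,d$ in turn, we can replace $b_i$ by $a_i$ or
by $c_i$ without changing the value of $s$. Hence $s(T)=s_0$, and so the
indices strictly between $a_d$ and $c_1$ give the required subsequence.
\proofend

\end{document}
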